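\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\blank}{\square}
\newcommand{\run}[1]{\xrightarrow{#1}}
\newcommand{\Jm}{J_{=}}
\newcommand{\taug}{\tau_{\mathrm{g}}}
\newcommand{\taumg}{\tau_{\mathrm{mg}}}

\title{A Short Proof of the Trichotomy for\\ Conditional Membership in Regular Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{conditional membership} problem for regular languages $T\subseteq P$, we know the length~$n$ of a word of~$P$, and we query its letters to find out whether it is in~$T$. Amarilli, Labbe, and Paperman proved by algebraic methods that the optimal number of queries is $O(1)$, $\Theta(\log n)$, or $\Theta(n)$, and that identifying the regime from nondeterministic automata is PSPACE-complete.

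We give a short elementary proof of their theorem. It uses one automaton, which accepts the partial words that leave the answer undetermined. Both upper bounds come from one pigeonhole argument on its runs, and both lower bounds come from one family of words that it accepts. We also recover the original algebraic criterion. The proof further shows that the regime can be identified in NL from deterministic automata, and that randomization does not change it.
\end{abstract}

\section{Introduction}

How many letters of a word must we read to decide whether it belongs to a fixed regular language~$T$? If its length~$n$ is known and positions can be read in any order, the answer is either $O(1)$ or $\Theta(n)$~\cite{AGS}. A third answer appears when the word is promised to be in another regular language~$P$. Take $P=a^*(c\mid d)b^*$ and $T=a^*cb^*$. Everything depends on one letter, and each $a$ or $b$ that we read tells us on which side that letter lies, so binary search finds it with $O(\log n)$ queries.

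Aaronson, Grier, and Schaeffer~\cite{AGS} noticed this effect of promises and left the general case open. It was recently settled by Amarilli, Labbe, and Paperman~\cite{ALP}, who named the problem \emph{conditional membership}.

\paragraph{Contributions.}
We give a simpler proof of their result, which reads as follows. Here $Q_{P,T}(n)$ is the number of queries needed in the worst case over all lengths up to~$n$.

\begin{theorem}[\cite{ALP}]\label{thm:main}
For all regular languages $T\subseteq P$, the function $Q_{P,T}(n)$ is in $O(1)$, in $\Theta(\log n)$, or in $\Theta(n)$. Deciding which case holds, given nondeterministic automata for $P$ and~$T$, is PSPACE-complete.
\end{theorem}

What an algorithm knows about its input is a \emph{partial word}, with a blank~$\blank$ at each unread position. This partial word is \emph{shattering} if both answers are still possible. Our starting point is that the shattering partial words form a regular language. Table~\ref{tab:examples} suggests what to look for in an automaton for this language. Blanks between two loops force logarithmically many queries, and they force linearly many if the two loops read the same word. We show that these are the only obstacles, provided that a run may go through several such patterns in turn.

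\begin{table}[t]
\centering
\caption{The three running examples of~\cite{ALP}, seen through partial words.}
\label{tab:examples}
\smallskip
\begin{tabular}{@{}llll@{}}
\toprule
Promise $P$ & Target $T$ & Shattering words with one blank & $Q_{P,T}(n)$\\
\midrule
$(c\mid d)a^*$ & $ca^*$ & $\blank\,a^*$ & $O(1)$\\
$a^*(c\mid d)b^*$ & $a^*cb^*$ & $a^*\,\blank\,b^*$ & $\Theta(\log n)$\\
$a^*(c\mid d)a^*$ & $a^*ca^*$ & $a^*\,\blank\,a^*$ & $\Theta(n)$\\
\bottomrule
\end{tabular}
\end{table}

The proof in~\cite{ALP} works instead with two relations, called \emph{tolerances}, on a monoid recognizing $P$ and~$T$. Three changes account for the simplification.

First, we pump two blocks of the input at the same offsets (Lemma~\ref{lem:pump}). We need a factor that loops at two given states, and the pigeonhole principle supplies one. This replaces idempotents and Ramsey's theorem.

Second, we obtain the lower bounds by sliding all the blanks of a run together, under a single parameter. This replaces the two normal forms for tolerances in~\cite{ALP}, the four closure lemmas (inclusion, quotient, inverse morphism, concatenation), and the adversary that tracks the cost of partial words.

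Third, our logarithmic algorithm is a sequence of ordinary binary searches, each looking for a block different from those found before. This replaces the system of active intervals in~\cite{ALP} and its analysis.

The resulting criterion is a reachability condition, so membership in PSPACE follows directly. We also settle two points left open in~\cite{ALP}: the case of deterministic automata, and that of randomized algorithms.

\paragraph{Related work.}
The closest work is~\cite{ALP}, which contains the only earlier proof that we know of. We use none of its results, but we take several ideas from it. The main one is that the regime depends on whether the unknown factors lie between different or equal \emph{guards}; our criterion is an automaton version of theirs. The notion of shattering, the plan of reading the two ends of the input or searching for equal blocks, and the reduction from universality also come from there. Its conclusion suggests that pumping might replace Ramsey's theorem, though it expects the proofs to become more complicated.

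The idea of pumping a regular language of hard instances appears in~\cite{AGS}, where it is applied to the sensitive positions of words, without a promise. Our Lemma~\ref{lem:blanks} combines two standard arguments on decision trees: counting nodes, and the block sensitivity bound of Nisan~\cite{Nisan}. Moshkov~\cite{Moshkov} earlier obtained the same three regimes, with a criterion on automata, for the different task of identifying an unknown word of a regular language. Automata over partial words have also been studied as succinct descriptions of languages, see, e.g.,~\cite{BGS}.

\paragraph{Paper outline.}
Section~\ref{sec:prelim} defines the automaton and states our criterion. Sections~\ref{sec:constant} and~\ref{sec:log} prove the trichotomy, and Section~\ref{sec:effective} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:tolerances} then derives the algebraic form in which~\cite{ALP} also states the trichotomy. Section~\ref{sec:conclusion} concludes.

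\section{Preliminaries and Main Result}\label{sec:prelim}

Fix regular languages $T\subseteq P\subseteq\Sigma^*$. As in~\cite{ALP} we assume $|\Sigma|\ge2$, since unary inputs need no queries.

\paragraph{Decision trees and partial words.}
In a \emph{decision tree} for length~$n$, each internal node queries a position in $\{1,\ldots,n\}$ and has one child per letter, no branch queries a position twice, and each leaf accepts or rejects. The tree is \emph{correct} if, among words of length~$n$, it accepts those of~$T$ and rejects those of $P\setminus T$. Its \emph{depth} is the largest number of queries on a branch. We let $Q(n)=Q_{P,T}(n)$ be the least~$d$ such that every length $n'\le n$ has a correct tree of depth at most~$d$. Thus $Q$ is nondecreasing and $Q(n)\le n$. We describe trees as algorithms, which remember the letters that they have read.

A \emph{partial word} is a word over $\Sigma\cup\{\blank\}$, and it is \emph{full} if it has no blank. Its \emph{completions} are the words obtained by filling each blank with a letter. It is \emph{shattering} if it has a completion in~$T$ and one in $P\setminus T$. A full word is never shattering.

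The \emph{transcript} of a leaf is the partial word showing the letters read on the way to it. The inputs that reach a leaf are the completions of its transcript. Hence, if no transcript is shattering, we can label the leaves so that the tree is correct.

\paragraph{The shattering automaton.}
Take a complete deterministic automaton with state set~$Z$, initial state~$z_0$, and two sets $Z_+,Z_-\subseteq Z$ that accept $T$ and $P\setminus T$ respectively. The product of deterministic automata for $P$ and~$T$ will do. Write $z\cdot u$ for the state reached from~$z$ by reading~$u$.

Let $\A$ be the nondeterministic automaton over $\Sigma\cup\{\blank\}$ with states $Z\times Z$, initial state $(z_0,z_0)$, final states $Z_+\times Z_-$, and transitions
\[
(y,z)\run{a}(y\cdot a,\,z\cdot a)
\qquad\text{and}\qquad
(y,z)\run{\blank}(y\cdot a,\,z\cdot b)
\qquad\text{for all }a,b\in\Sigma.
\]
A partial word $t$ leads from $(y,z)$ exactly to the states $(y\cdot u,\,z\cdot v)$ where $u,v$ are completions of~$t$. So \emph{$\A$ accepts exactly the shattering partial words}. Note also that a run remains a run if we replace its letters by blanks.

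\begin{definition}
Let $p,q$ be states of~$\A$. A \emph{step} from $p$ to~$q$ is a run from $p$ to $q$ on a full word, possibly empty. A \emph{jump} from $p$ to~$q$ is a run
\[
p\run{e}p\run{\blank^\ell}q\run{f}q
\qquad\text{with }\ell\ge1\text{ and }e,f\in\Sigma^\ell.
\]
We call $e$ and $f$ its \emph{guards}, and we call the jump \emph{matched} if $e=f$. Let $J$ be the set of states reachable from the initial state by steps and jumps. Let $\Jm\subseteq J$ be the set of those reachable by steps and matched jumps.
\end{definition}

\begin{example}
For $P=a^*(c\mid d)b^*$ and $T=a^*cb^*$, let $Z$ consist of $z_0$, $z_+=z_0\cdot c$, $z_-=z_0\cdot d$, and a sink. There is a jump from $(z_0,z_0)$ to the final state $(z_+,z_-)$, with guards $a$ and~$b$. If we replace $b$ by~$a$ in both languages, this jump becomes matched.
\end{example}

\paragraph{Result statement.}
We prove the trichotomy in the following form.

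\begin{theorem}\label{thm:criterion}
Exactly one of the following holds:
\begin{enumerate}
\item $J$ contains no final state, and $Q(n)=O(1)$.
\item $J$ contains a final state but $\Jm$ does not, and $Q(n)=\Theta(\log n)$.
\item $\Jm$ contains a final state, and $Q(n)=\Theta(n)$.
\end{enumerate}
\end{theorem}

Since $Q(n)\le n$, this follows from the four propositions of the next two sections.

\section{The Constant Regime}\label{sec:constant}

We first prove the lemma behind both upper bounds. We then show that $J$ determines whether $Q$ is bounded or at least logarithmic.

\subsection{Pumping Two Blocks}

Let $m$ be the number of states of~$\A$, and let $K=(m^2)!$. We cut an input of length~$n$ into $k=\lfloor n/K\rfloor$ \emph{blocks} $W_1,\ldots,W_k\in\Sigma^K$, followed by a \emph{remainder} of fewer than $K$ letters. The lemma says that a run between two known blocks can be replaced by steps and at most one jump, which is matched if the blocks are equal.

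\begin{lemma}\label{lem:pump}
Let $p\run{t}q$ be a run of~$\A$, where $|t|$ is a positive multiple of~$K$. Assume that the prefix~$\alpha$ and the suffix~$\beta$ of length~$K$ of~$t$ are full. If $p\in J$, then $q\in J$. If $p\in\Jm$ and $\alpha=\beta$, then $q\in\Jm$.
\end{lemma}

\begin{proof}
Let $L=|t|-K$. If $L=0$ the run is a step, so assume $L>0$. Let $p_i$ be the state after $i$ symbols. Among the pairs $(p_i,p_{L+i})$ for $0\le i\le m^2$, two are equal, say those of indices $i<j$. Let $e$ and $f$ be the factors at positions $i+1,\ldots,j$ of $\alpha$ and of~$\beta$ respectively. Then $e$ loops at~$p_i$ and $f$ loops at~$p_{L+i}$. Their length $j-i\le m^2$ divides~$K$, so $r=L/(j-i)$ is an integer. Blanking the $L$ symbols read between $p_i$ and $p_{L+i}$ gives a jump
\[
p_i\run{e^r}p_i\run{\blank^L}p_{L+i}\run{f^r}p_{L+i},
\]
which is matched if $\alpha=\beta$. The runs from $p$ to~$p_i$ and from $p_{L+i}$ to~$q$ read a prefix of~$\alpha$ and a suffix of~$\beta$, so they are steps.
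\end{proof}

\subsection{Constant Upper Bound}

\begin{proposition}\label{prop:const-ub}
If $J$ contains no final state, then $Q(n)\le3K$.
\end{proposition}

\begin{proof}
Read the remainder and, if $k\ge1$, the blocks $W_1$ and~$W_k$. Suppose that the transcript is shattering. Then $k\ge1$, and $\A$ has an accepting run on it. By Lemma~\ref{lem:pump}, the state after block~$k$ is in~$J$. The rest of the run is a step, so $J$ contains a final state, a contradiction.
\end{proof}

\subsection{Logarithmic Lower Bound}

Both lower bounds use the following lemma. Its second part will serve in Section~\ref{sec:lin-lb}.

\begin{lemma}\label{lem:blanks}
Let $t_1,\ldots,t_N$ be shattering partial words of length~$n$, with no position blank in two of them. Then $Q(n)\ge\log_{|\Sigma|}N$. If they also have a common completion, then $Q(n)\ge N$.
\end{lemma}

\begin{proof}
Take a correct tree for length~$n$, of depth~$d$. For each~$j$, walk down from the root, answering according to~$t_j$ for as long as the queried position is not blank in~$t_j$. The walk cannot reach a leaf, because all completions of~$t_j$ would then receive the same answer. So it stops at a node~$\nu_j$ that queries a blank of~$t_j$. The nodes $\nu_1,\ldots,\nu_N$ query different positions, so they are distinct. The tree has fewer than $|\Sigma|^d$ internal nodes, which gives the first bound. The branch followed by a common completion, whether or not that word is in~$P$, goes through every~$\nu_j$, which gives the second.
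\end{proof}

\begin{proposition}\label{prop:log-lb}
If $J$ contains a final state, then $Q(n)=\Omega(\log n)$.
\end{proposition}

\begin{proof}
Take a sequence of steps and jumps from the initial state to a final state. By merging steps and inserting empty ones, we may assume that it alternates between steps, reading $c_0,\ldots,c_s$, and jumps, with guards $e_i,f_i\in\Sigma^{\ell_i}$ for $1\le i\le s$. We have $s\ge1$ because $\A$ accepts no full word. As the guards label loops, for all $1\le j\le N$ the automaton accepts
\begin{equation}\label{eq:family}
t_j\;=\;c_0\,\bigl(e_1^{\,j-1}\,\blank^{\ell_1}\,f_1^{\,N-j}\bigr)\,c_1\;\cdots\;\bigl(e_s^{\,j-1}\,\blank^{\ell_s}\,f_s^{\,N-j}\bigr)\,c_s .
\end{equation}
So $t_1,\ldots,t_N$ are shattering. They all have length $\lambda N+\mu$, where $\lambda=\sum_i\ell_i\ge1$ and $\mu=\sum_i|c_i|$. The $i$-th parenthesis consists of $N$ slots of length~$\ell_i$, whose positions do not depend on~$j$, and $t_j$ is blank only in the $j$-th slot of each parenthesis. Hence no position is blank in two of these words. For large~$n$, take $N=\lfloor(n-\mu)/\lambda\rfloor$. Lemma~\ref{lem:blanks} gives $Q(n)\ge Q(\lambda N+\mu)\ge\log_{|\Sigma|}N=\Omega(\log n)$.
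\end{proof}

\section{The Logarithmic Regime}\label{sec:log}

We now show that $\Jm$ determines whether $Q$ is at most logarithmic or linear.

\subsection{Logarithmic Upper Bound}

To apply Lemma~\ref{lem:pump} with matched jumps, we must cross the input by moving between equal blocks. A bounded number of binary searches finds a way to do so.

\begin{proposition}\label{prop:log-ub}
If $\Jm$ contains no final state, then $Q(n)=O(\log n)$.
\end{proposition}

\begin{proof}
Read the remainder. We then place \emph{marks} $1=i_1<i_2<\cdots$ in $\{1,\ldots,k+1\}$, and stop once $k+1$ is marked.

Suppose that $i_1,\ldots,i_h$ have been placed and that $i_h\le k$. Read block~$i_h$. Call an index~$j$ \emph{old} if $j\le k$ and $W_j\in\{W_{i_1},\ldots,W_{i_h}\}$, and \emph{new} otherwise. Then $i_h$ is old and $k+1$ is new. Bisect the interval $[i_h,k+1]$ repeatedly, each time reading the block at the midpoint and keeping the half whose left end is old and whose right end is new. (The old indices need not be consecutive for this to work.) After reading at most $\lceil\log_2k\rceil$ blocks, we have an old index $j\ge i_h$, whose block has been read, such that $j+1$ is new. Set $i_{h+1}=j+1$.

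The marked blocks are pairwise different, so there are at most $|\Sigma|^K$ searches. As $K$ is a constant, we make $O(\log n)$ queries.

Suppose that the transcript is shattering, and fix an accepting run of~$\A$ on it. For $1\le i\le k+1$, let $q_i$ be the state after the first $i-1$ blocks. We show by induction that $q_i\in\Jm$ for every mark~$i$. The state $q_1$ is initial. For any later mark $j+1$, there is by construction a mark $i\le j$ such that $W_i=W_j$ and both blocks have been read. We have $q_i\in\Jm$ by induction, so Lemma~\ref{lem:pump}, applied to the run on blocks $i,\ldots,j$, gives $q_{j+1}\in\Jm$.

In particular $q_{k+1}\in\Jm$. The rest of the run is a step, so $\Jm$ contains a final state, a contradiction.
\end{proof}

\subsection{Linear Lower Bound}\label{sec:lin-lb}

\begin{proposition}\label{prop:lin-lb}
If $\Jm$ contains a final state, then $Q(n)=\Omega(n)$.
\end{proposition}

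\begin{proof}
In the proof of Proposition~\ref{prop:log-lb}, we can now take $e_i=f_i$ for all~$i$. Then $c_0e_1^Nc_1\cdots e_s^Nc_s$ is a common completion of the words~\eqref{eq:family}, and Lemma~\ref{lem:blanks} gives $Q(n)\ge N=\lfloor(n-\mu)/\lambda\rfloor$.
\end{proof}

This completes the proof of Theorem~\ref{thm:criterion}.

\begin{remark}
The regimes are the same for randomized algorithms, as suspected in~\cite{ALP}. Consider a distribution on trees of depth at most~$d$ that errs with probability at most $1/3$ on each word of $P\cap\Sigma^n$. In Lemma~\ref{lem:blanks}, each $t_j$ has two completions whose acceptance probabilities differ by at least $1/3$, so the walk for~$t_j$ stops at a blank with probability at least $1/3$. Some tree therefore has at least $N/3$ of the nodes~$\nu_j$, and both bounds on~$d$ hold with $N/3$ in place of~$N$.
\end{remark}

\section{Effective Complexity Classification}\label{sec:effective}

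We turn to the second half of Theorem~\ref{thm:main}. We use two classical facts: nondeterministic polynomial space equals PSPACE~\cite{Savitch}, and it is PSPACE-complete to decide whether a nondeterministic automaton accepts all words over its alphabet~\cite{MS}. The additional claim on deterministic automata uses the closure of NL under complement~\cite{Immerman,Szelepcsenyi}.

\begin{theorem}\label{thm:effective}
For each of the three regimes, deciding whether it applies is PSPACE-complete when $T\subseteq P$ are given by nondeterministic automata. It is in NL when they are given by deterministic automata.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} Build $\A$ from the product of the two subset automata, without writing it down. A state of~$\A$ consists of four sets of states of the input automata, so we can store it and follow transitions in polynomial space.

To reach a state of~$J$, we guess steps and jumps one at a time, keeping only the current state~$p$. A step is guessed letter by letter. For a jump, we guess its endpoint~$q$ and put three tokens on $p,p,q$. In each of one or more rounds, we guess $a,b\in\Sigma$ and move the tokens along transitions labeled $a,\blank,b$ respectively. We then check that the tokens are on $p,q,q$. For~$\Jm$, we also require $a=b$ in every round.

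This procedure stores five states of~$\A$. So we can test in PSPACE whether $J$ contains a final state, and likewise for~$\Jm$. By Theorem~\ref{thm:criterion}, each regime is a Boolean combination of these two tests. For deterministic automata we skip the subset construction, states take logarithmic space, and the tests are in NL.

\emph{Hardness.} Given a nondeterministic automaton for a language $U\subseteq\Gamma^*$, take fresh letters $0,1$ and build in polynomial time automata for
\[
P=\Gamma^*\{0,1\}^*
\qquad\text{and}\qquad
T=U\{0,1\}^*\cup\Gamma^*0^*.
\]
If $U=\Gamma^*$, then $T=P$ and $Q(n)=0$. Otherwise take $w\in\Gamma^*\setminus U$. The partial words $w\,0^{j-1}\blank\,0^{N-j}$ for $1\le j\le N$ are shattering and have the common completion $w0^N$, so $Q$ is linear by Lemma~\ref{lem:blanks}. This proves hardness for the constant and linear regimes.

For the logarithmic regime, also add $a^*(c\mid d)b^*$ to~$P$ and $a^*cb^*$ to~$T$, using four more fresh letters. If $U\ne\Gamma^*$, then $Q$ is linear as before. If $U=\Gamma^*$, then $P\setminus T=a^*db^*$ and $Q(n)=\Theta(\log n)$. Indeed, the first letter tells us whether the input is in $a^*(c\mid d)b^*$, where binary search applies, and Lemma~\ref{lem:blanks} applies to the words $a^{j-1}\blank\,b^{N-j}$.
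\end{proof}

\section{Recovering the Tolerances}\label{sec:tolerances}

Theorem~\ref{thm:main} is now proved. In \cite[Section~2]{ALP}, the trichotomy is also stated with an algebraic criterion. We show that this statement is a special case of Theorem~\ref{thm:criterion}.

Let $w\mapsto\overline w$ be any morphism from $\Sigma^*$ onto a finite monoid~$M$ such that $T$ and $P$ are the preimages of sets $M_T\subseteq M_P$. A \emph{tolerance} on~$M$ is a reflexive and symmetric relation closed under componentwise product. In the following definitions from~\cite{ALP}, the words $e,f,u,v$ are nonempty, and $\overline e,\overline f$ are idempotent.
\begin{itemize}
\item The \emph{guard tolerance} $\taug$ is the least tolerance containing all pairs $(\overline{euf},\overline{evf})$ with $|u|=|v|$.
\item The \emph{matched-guard tolerance} $\taumg$ is the least tolerance containing all pairs $(\overline{eue},\overline{eve})$ such that $\overline e$ has a preimage of length~$|u|$ and one of length~$|v|$.
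\end{itemize}
We call these pairs \emph{generators}. Both sets of generators are symmetric, so each tolerance consists of the products of its generators and of \emph{diagonal} pairs $(z,z)$.

Build $\A$ from the deterministic automaton with $Z=M$, $z_0=1$, $z\cdot a=z\overline a$, $Z_+=M_T$, and $Z_-=M_P\setminus M_T$. Then $p\run{t}q$ holds exactly when $q=p\,(\overline u,\overline v)$ for some completions $u,v$ of~$t$. In particular, steps are exactly right multiplications by diagonal pairs.

\begin{proposition}\label{prop:tolerances}
For this automaton, $J=\taug$ and $\Jm=\taumg$.
\end{proposition}

\begin{proof}
The initial state is $(1,1)$, so it suffices to compare jumps with right multiplications by generators.

Take a jump from $p$ to~$q$ with guards $e,f\in\Sigma^\ell$, and write $q=p\,(\overline u,\overline v)$ with $u,v\in\Sigma^\ell$. Choose $\omega\ge1$ such that all $\omega$-th powers in~$M$ are idempotent, and put $u'=uf^{\omega-1}$ and $v'=vf^{\omega-1}$. As the guards label loops, we have $q=pg$ for $g=(\overline{e^\omega u'f^\omega},\overline{e^\omega v'f^\omega})$. The words $e^\omega,u',v'$ have equal length, so $g$ is a generator of~$\taug$, and also of~$\taumg$ if $e=f$. Hence $J\subseteq\taug$ and $\Jm\subseteq\taumg$.

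Next, let $p\in J$ and let $g=(\overline{euf},\overline{evf})$ be a generator of~$\taug$. There is a run from $p$ to~$pg$ on $e^K\blank^{|u|}f^{2K}$. Split off a final step of fewer than $K$ letters so that the remaining length is a multiple of~$K$. Lemma~\ref{lem:pump} applies to what remains, so $pg\in J$. Hence $\taug\subseteq J$.

Last, let $p\in\Jm$ and let $g=(\overline{eue},\overline{eve})$ be a generator of~$\taumg$. Take preimages $e_1,e_2$ of~$\overline e$ with $|e_1|=|u|$ and $|e_2|=|v|$. A step leads from $p$ to $p'=p\,(\overline e,\overline e)$, and $pg=p'\,(\overline{ue_2},\overline{ve_1})$. The words $ue_2$, $ve_1$, $e_1e_2$ have equal length, and $e_1e_2$ loops at both $p'$ and~$pg$. This gives a matched jump from $p'$ to~$pg$, so $pg\in\Jm$. Hence $\taumg\subseteq\Jm$.
\end{proof}

It follows that $\taumg\subseteq\taug$, and that both tolerances can be computed by the search of Section~\ref{sec:effective}. In the terminology of~\cite{ALP}, a tolerance \emph{shatters} $(M_P,M_T)$ if it relates an element of~$M_T$ to one of $M_P\setminus M_T$, that is, if it contains a final state of~$\A$. Theorem~\ref{thm:criterion} thus says that $Q$ is bounded if $\taug$ does not shatter, logarithmic if $\taug$ shatters but $\taumg$ does not, and linear if $\taumg$ shatters. This is the statement of~\cite{ALP}.

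\section{Conclusion}\label{sec:conclusion}

We have derived the trichotomy of~\cite{ALP} from an automaton for the shattering partial words. A route to a final state by steps and jumps gives a hard family of inputs, and when no such route exists, pumping two blocks shows that a simple algorithm is correct.

We made no attempt to optimize constants: the logarithmic algorithm may perform $|\Sigma|^K$ searches, with $K=(m^2)!$. It would be interesting to know the best dependence on the size of the automata. Another question is the quantum query complexity of conditional membership, which would extend the classification of~\cite{AGS} to regular promises.

\end{document}
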